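\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{OP}{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\Delta}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\jz}{\langle z\rangle}

\title{Large blow-up sets and failure of compactness for the constant $Q$-curvature equation on closed four-manifolds}
\author{Claude}
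\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By results of Druet--Robert and Malchiodi, the unit volume metrics of constant $Q$-curvature in a conformal class on a closed four-manifold form a compact set, provided the total $Q$-curvature is not a positive multiple of $16\pi^2$ and the Paneitz operator has only constants in its kernel. We show that this fails without the second assumption, at every level above the one of the sphere. For any $\Lambda>16\pi^2$ and any nonempty compact set $K\subset\R^3$ we construct a smooth closed four-manifold $(M,g)$ of total $Q$-curvature $\Lambda$ and solutions of
$$P_gu_k+Q_g=6e^{4u_k}\quad\text{in }M$$
which blow up exactly on finitely many copies of $K$ and at one further point. That point carries a spherical bubble, and the remaining volume can spread over a hypersurface. Both the threshold $16\pi^2$ and the class of blow-up sets are optimal, the latter in a local sense.
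\end{abstract}

\section{Introduction and main results}

For the Liouville equation on a closed surface, compactness can only be lost at finitely many points, each of which absorbs the area of a sphere, see \cite{BM}, \cite{Li}. We study the corresponding question in dimension four. On a closed connected smooth Riemannian four-manifold $(M,g)$ consider the Paneitz operator and the $Q$-curvature
$$P_gu=\D^2u-\dv\big((\tfrac23Rg-2\Ric)\nabla u\big),\qquad Q_g=\tfrac16\big(-\D R+R^2-3|\Ric|^2\big).$$
If $\hat g=e^{2u}g$, then $P_{\hat g}=e^{-4u}P_g$ and $P_gu+Q_g=Q_{\hat g}e^{4u}$. Hence $\Lambda(g):=\int_MQ_g\,dV$ is a conformal invariant. On the round sphere $Q=6$, and this invariant equals $\Lambda_1:=16\pi^2$. When $\Lambda(g)\ne0$, the conformal metrics of constant $Q$-curvature correspond, up to scaling, to the solutions of
\begin{equation}\label{eq}
P_gu+Q_g=\pm6e^{4u}\quad\text{in }M,
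\end{equation}
the sign being that of $\Lambda(g)$. The following result, which extends to all even dimensions \cite{Mar}, underlies the existence theory of \cite{DM}.

\begin{thmx}[\cite{DR,Mal}]\label{thmA}
Assume that $\ker P_g=\{\text{constants}\}$ and $\Lambda(g)\neq 0$. Every sequence of solutions to \eqref{eq} has a subsequence which either converges in $C^\infty(M)$, or satisfies
$$\pm 6e^{4u_k}dV\rightharpoonup\Lambda_1(\delta_{x_1}+\dots+\delta_{x_N})$$
for some points $x_i\in M$. In particular the set of solutions is compact if $\Lambda(g)$ is not a positive multiple of $\Lambda_1$.
\end{thmx}

In Euclidean domains the situation is different, as discovered by Adimurthi, Robert and Struwe \cite{ARS}: solutions can blow up on the zero set $S_\vp:=\{\vp=0\}$ of a non-positive biharmonic function $\vp$. Hyder, Iula and Martinazzi showed that all these sets occur. A special case of their result reads as follows.

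\begin{thmx}[\cite{HIM}]\label{thmB}
Let $\vp\le0$, $\vp\not\equiv0$, be biharmonic in a domain $\Omega\subset\R^4$, with $S_\vp\ne\emptyset$, and let $0<\Lambda<\Lambda_1/2$. There are solutions to $\D^2u_k=6e^{4u_k}$ with $6\int_\Omega e^{4u_k}dx=\Lambda$, such that $u_k\to+\infty$ on $S_\vp$ and $u_k\to-\infty$ on $\Omega\setminus S_\vp$.
\end{thmx}

They also asked whether this behaviour can coexist with concentration at a point. Radial examples in dimension six and higher were given in \cite{HM}, and concentration points outside $S_\vp$ were studied in \cite{Hyd}.

On a closed manifold $\ker P_g$ can contain non-constant functions \cite{ES}. Its influence is discussed in \cite{Rob}, \cite{Gov}, \cite{FR} and \cite[Section 3]{Mal2}. If $\Lambda(g)=0$ the problem is linear, and such functions destroy compactness for a trivial reason. If $\Lambda(g)\neq0$, instead, every $\vp\in\ker P_g$ imposes on all solutions the constraint (compare \cite{Gov})
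\begin{equation}\label{cons}
\pm6\int_M\vp\,e^{4u}dV=\int_M\vp\,Q_g\,dV.
\end{equation}
This forbids the behaviour in Theorem \ref{thmB}. Indeed, if $\vp\le0$, $\vp\not\equiv0$, and all the volume concentrated on $S_\vp$, the left-hand side would be a nonzero constant tending to zero. One could therefore expect the assumption on the kernel in Theorem \ref{thmA} to be merely technical. Our main result shows that it is not. Set $U(z):=\log\frac2{1+|z|^2}$, and call \emph{copy} of $K\subset\R^3$ the image of $K$ under a smooth embedding of $\R^3$.

\begin{thm}\label{thm1}
Let $\Lambda>\Lambda_1$ and $\kappa:=\Lambda-\Lambda_1$, let $q>2\kappa/\Lambda_1$ be an integer, and let $K\subset\R^3$ be compact and nonempty. There exist a smooth closed four-manifold $(M,g)$ with $\Lambda(g)=\Lambda$, a hypersurface $\Sigma\subset M$, a set $S\subset\Sigma$ made of $q$ disjoint copies of $K$, a point $a\notin S$, and solutions $u_k$ to \eqref{eq} such that, as $k\to\infty$:
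\begin{itemize}
\item[$(i)$] $u_k\to+\infty$ uniformly on $S$, and $u_k\to-\infty$ locally uniformly in $M\setminus(S\cup\{a\})$;
\item[$(ii)$] $u_k(\exp_{\xi_k}(\lambda_kz))+\log\lambda_k\to U(z)$ locally uniformly in $\R^4$, for some $\xi_k\to a$ and $\lambda_k\to0$;
\item[$(iii)$] $6e^{4u_k}dV\rightharpoonup\Lambda_1\delta_a+\kappa\nu_\infty$ for a probability measure $\nu_\infty$ on $S$. If $K$ has positive measure and $q>8\kappa/(3\Lambda_1)$, then $\nu_\infty$ and the three-dimensional Hausdorff measure on $S$ are mutually absolutely continuous.
\end{itemize}
\end{thm}

The background metric does not depend on $k$, and for $\Lambda<24\pi^2$ one can take $q=1$. Thus, inside one smooth conformal class, metrics of constant $Q$-curvature can blow up on a Cantor set, on a surface or on a piece of hypersurface, and the mass they leave there is an arbitrary positive number. To our knowledge no example of non-compactness for \eqref{eq} was known when $\Lambda(g)$ is not a multiple of $\Lambda_1$. The examples for the Yamabe problem \cite{Bre} and for the $Q$-curvature in high dimensions \cite{WZ,GKW} blow up at a single point.

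The solutions have the form
$$u_k=\beta_k\vp+c_k+\text{logarithmic potentials},\qquad \vp\in\ker P_g,\quad \max\vp=0,\quad\beta_k\to\infty.$$
The bubble sits near a critical point $\xi_k$ of $\vp$ with $\vp(\xi_k)<0$, and it is what makes \eqref{cons} possible. The mass near $S=S_\vp$ contributes to \eqref{cons} a negative term of size at least $c/\beta_k$, so that we need
\begin{equation}\label{heur}
0<\Lambda_1\vp(\xi_k)-\int_M\vp\,Q_g\,dV\to0.
\end{equation}
We will therefore construct a metric for which $\vp$ has a prescribed zero set and infinitely many critical values, accumulating from above at exactly the right number. We do so by prescribing the whole restriction of $\vp$ to a hypersurface. The use of rapidly decaying perturbations accumulating at a point is borrowed from \cite{BeM,Bre}. Near $S$ we rely on Jensen's inequality as in \cite{BM,HIM}, and the bubble is inserted by a finite-dimensional reduction, as in \cite{BDOP}.

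\medskip

Theorem \ref{thm1} is sharp in several respects. This follows by combining \eqref{cons} with the blow-up arguments of \cite{BM,ARS,Mal}, and we include the short proof. The \emph{blow-up set} of $(u_k)$ consists of the points $x$ such that $\limsup u_k(x_k)=+\infty$ for some $x_k\to x$.

\begin{thm}\label{thm2}
Assume that $\Lambda(g)\ne0$, and let $(u_k)$ be a sequence of solutions to \eqref{eq} with no subsequence converging in $C^\infty(M)$. Then $\Lambda(g)\ge\Lambda_1$. Up to a subsequence, the blow-up set has an isolated point and is locally contained in a smooth hypersurface.
\end{thm}

Hence, locally, the blow-up sets are precisely the closed subsets of smooth hypersurfaces, and the point $a$ cannot in general be dispensed with. Recalling that compactness fails on the round sphere, we also obtain

\begin{cor}\label{cor}
Let $\Lambda\ne0$. The set of solutions to \eqref{eq} is compact on every closed four-manifold with $\Lambda(g)=\Lambda$ if and only if $\Lambda<16\pi^2$.
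\end{cor}

\subsection*{Open problems}

A real-analytic function on $M$ has finitely many critical values, so that our construction cannot produce analytic metrics.

\begin{OP}
Is the set of solutions to \eqref{eq} compact when $g$ is real-analytic and $\Lambda(g)$ is not a multiple of $\Lambda_1$?
\end{OP}

The construction of $g$ uses explicit four-dimensional computations, and the topology of $M$ depends on $\Lambda$ and $q$.

\begin{OP}
Does Theorem \ref{thm1} extend to every even dimension? Can one prescribe the manifold $M$?
\end{OP}

The letters $C$ and $c_i$ stand for positive constants, and $C$ may vary between occurrences. We write $G$ for the inverse of $P_g$ on $(\ker P_g)^\perp$, extended by zero on $\ker P_g$, and also for its kernel. This kernel is symmetric and smooth off the diagonal. Near the diagonal
\begin{equation}\label{green}
G(x,y)=\frac1{8\pi^2}\log\frac1{d(x,y)}+H(x,y),\quad H\text{ Lipschitz},\quad |\nabla_x^2G|\le\frac C{d^2}.
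\end{equation}
See \cite{CY} and \cite[Section 2]{Mal}; the parametrix construction is not affected by $\ker P_g$.

\section{Proof of Theorem \ref{thm1}}

We will use the following proposition, whose proof is postponed to Section \ref{secprop}.

\begin{prop}\label{prop}
Let $\Lambda\in\R$, $q\ge1$, and let $K\subset\R^3$ be compact and nonempty. There exist a smooth closed four-manifold $(M,g)$ with $\Lambda(g)=\Lambda$, a finite group $\Gamma$ of isometries and a $\Gamma$-invariant function $\vp\le0$ with these properties.
\begin{itemize}
\item[$(a)$] The invariant elements of $\ker P_g$ are the linear combinations of $1$ and $\vp$.
\item[$(b)$] $M$ contains a collar $\Sigma\times(-t_0,t_0)$, with $\Sigma$ closed, on which $\vp(x,t)\le-t^2$. The set $S:=S_\vp$ lies in $\Sigma\times\{0\}$ and consists of $q$ disjoint copies of $K$. Each orbit in $S$ has $q$ points.
\item[$(c)$] There is a point $a$, in a component $F$ of positive dimension of the fixed set of $\Gamma$, such that
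$$b:=-\vp(a)>0,\qquad\int_M\vp\,Q_g\,dV=\Lambda_1\vp(a).$$
\item[$(d)$] There are smoothly embedded closed balls $D_k\subset F$, of the dimension of $F$ and converging to $a$, and positive numbers $\ve_k\to0$, such that
$$\ve_k\le\vp-\vp(a)\le2\ve_k\ \text{ on }D_k,\qquad\ve_k^{-1}\max_{\de D_k}\de_n\vp\to-\infty,$$
where $n$ is the outer unit normal of $D_k$ in $F$.
\end{itemize}
\end{prop}

\subsection{The fixed-point problem}

Fix $p>1$ with $2p\kappa<q\Lambda_1$. Fix $r>0$ smaller than a fifth of the injectivity radius, with $r\|\nabla\vp\|_\infty\le b/200$, and a small invariant neighbourhood $O$ of $S$ disjoint from $B_{5r}(a)$. Let $0\le\zeta\le1$ be an invariant cut-off function, equal to $1$ on $B_r(a)$ and supported in $B_{2r}(a)$. We can assume that $D_k\subset B_{r/2}(a)$. By parallel transport in $F$ we identify $T_\xi M$, for $\xi\in D_k$, with $\R^4$, in such a way that the action of $\Gamma$ on $\R^4$ does not depend on $\xi$.

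Set $\jz:=1+|z|$ and
$$X:=\{\psi\in C^0(\R^4):\psi=o(\jz^2)\text{ at infinity}\},\qquad\|\psi\|:=\sup\jz^{-2}|\psi|,$$
$$\cI\psi(z):=\frac1{8\pi^2}\int_{\R^4}\log\frac1{|z-y|}\,6e^{4U(y)}\psi(y)\,dy.$$
Then $\cI1=U-\log2$, $|\cI\psi|\le C\|\psi\|\log(2+|z|)$ and $|\nabla\cI\psi|\le C\|\psi\|$. In particular $\cI$ is compact on $X$. Let $Y_i:=z_i/(1+|z|^2)$ for $1\le i\le4$, let $X_\perp$ be the set of $\psi\in X$ with $\int e^{4U}Y_i\psi\,dz=0$ for all $i$, and let $\Pi$ be the projection onto $X_\perp$ along the span of the $Y_i$.

\begin{lem}\label{lin}
The operator $1-4\cI$ is an automorphism of $X_\perp$.
\end{lem}

\begin{proof}
Since $\cI$ is compact, and symmetric with respect to $e^{4U}dz$, it suffices to show that the kernel of $1-4\cI$ in $X$ is spanned by the $Y_i$. Identify $\R^4$ with $S^4$ minus a point, and denote the mean on $S^4$ by $[\,\cdot\,]$. The chordal distance is $|z-y|e^{(U(z)+U(y))/2}$, hence
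$$\cI\psi=\mathcal G\psi+[\psi]\,U+[U\psi],$$
where $\mathcal G$ preserves the constants and acts on the spherical harmonics of degree $j\ge1$ as multiplication by $6/(j(j+1)(j+2)(j+3))$. In particular $Y_i=4\cI Y_i$.

Conversely, if $\psi=4\cI\psi$, then $\psi\in L^2(S^4)$. Test the equation with $Y_0:=\frac{1-|z|^2}{1+|z|^2}$. As $U=\log(1+Y_0)$, we have $[UY_0]>0$, and we obtain $[\psi]=0$. Taking the mean we then get $[U\psi]=0$. Thus $\psi$ is a spherical harmonic of degree one with no component along $Y_0$.
\end{proof}

Our unknowns are
\begin{itemize}
\item $\beta\in[\beta_k^-,\beta_k^+]$, $l\in[b/2,2b]$ and $\xi\in D_k$, and we set $\lambda:=e^{-l\beta}$;
\item $\psi=\lambda^{3/4}\tilde\psi$, with $\tilde\psi\in X_\perp$ invariant and $\|\tilde\psi\|\le1$;
\item an invariant probability density $\nu$ on $M$, vanishing on $B_r(a)$, such that $\|\nu\|_{L^p(M\setminus O)}\le1$ and $\|\nu\|_{L^p(M)}\le L_k$.
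\end{itemize}
The numbers $\beta_k^\pm$ and $L_k$ will be chosen later, with $\beta_k^-\to\infty$. \emph{All the estimates below are meant for large $k$ and $\beta$. They are uniform in the unknowns and independent of $k$, $\beta_k^\pm$ and $L_k$.}

Let $\sigma$ be the push-forward of the signed measure $6e^{4U}(1+\psi)dz$ on $\{|z|\le3r/\lambda\}$ under $z\mapsto x:=\exp_\xi(\lambda z)$. Then
$$\kappa':=\Lambda-\sigma(M)=\kappa+O(\lambda^{3/4}),$$
and $\sigma$ has bounded total variation and bounded density away from $\xi$. Define
\begin{gather*}
w:=\beta\vp+G(\kappa'\nu+\sigma-Q_g),\qquad Z:=\int_M(1-\zeta)e^{4w}dV,\\
\bar\nu:=\frac{(1-\zeta)e^{4w}}Z,\qquad c:=\frac14\log\frac{\kappa'}{6Z},\qquad u:=w+c.
\end{gather*}
We want to achieve
\begin{equation}\label{goal}
\nu=\bar\nu,\qquad\sigma=6\zeta e^{4u}dV,\qquad B:=\kappa'\int_M\vp\bar\nu\,dV+\int_M\vp\,d\sigma-\int_M\vp\,Q_g\,dV=0.
\end{equation}
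In that case $u=\beta\vp+c+G(6e^{4u}-Q_g)$. The invariant function $6e^{4u}-Q_g$ is orthogonal to $1$ and $\vp$, hence to all of $\ker P_g$, by $(a)$ and averaging over $\Gamma$. So $u$ solves \eqref{eq}, and it is smooth by elliptic regularity.

\subsection{Estimates near $S$}

By $(b)$, if $O$ is small enough there is $\rho_0>0$ such that
\begin{equation}\label{small}
\int_{B_{\rho_0}(x_0)}\nu\,dV\le\frac1q\quad\text{for all }x_0\in M.
\end{equation}
Indeed a small ball meeting $O$ has $q$ disjoint images under $\Gamma$, and for the other balls we use H\"older's inequality.

Set $W:=e^{4\kappa'G\nu}$ and $\gamma:=8\kappa'/(q\Lambda_1)$, so that $p\gamma$ stays below a constant smaller than $4$. By \eqref{green}, $W\ge C^{-1}$. For $\rho\le\rho_0/2$ and $x\in B_\rho(x_0)$,
$$G\nu(x)=A+\frac1{8\pi^2}\int_{B_{\rho_0}(x_0)}\log\frac{\rho+d(x_0,y)}{d(x,y)}\,\nu(y)\,dV(y)+O(1),$$
where $A$ does not depend on $x$, and $A=O(1)$ if $\rho=\rho_0/2$. The logarithm lies between $0$ and $\log(1+2\rho/d(x,y))$. By \eqref{small} and Jensen's inequality, there is a probability measure $\tilde\nu$ such that
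\begin{equation}\label{jensen}
C^{-1}\le e^{-4\kappa'A}W(x)\le C\int_M\Big(1+\frac{2\rho}{d(x,y)}\Big)^\gamma d\tilde\nu(y)\quad\text{in }B_\rho(x_0).
\end{equation}
Integrating, we find
\begin{equation}\label{A1}
\|W\|_{L^p(M)}\le C,\qquad\int_{B_\rho(x_0)}W\,dV\le C|B_\rho(x_0)|\inf_{B_\rho(x_0)}W.
\end{equation}

\begin{lem}\label{layer}
As $\beta\to\infty$ we have $c\to+\infty$, $c=o(\beta)$, and $\|\bar\nu\|_{L^p(M\setminus O')}\to0$ for every neighbourhood $O'$ of $S$. Moreover
\begin{equation}\label{moment}
\frac{c_1}\beta\le\int_M|\vp|\bar\nu\,dV\to0.
\end{equation}
\end{lem}

\begin{proof}
Outside $B_r(a)$ the function $G(\sigma-Q_g)$ is bounded, so that
\begin{equation}\label{comp}
C^{-1}We^{4\beta\vp}\le e^{4w}\le CWe^{4\beta\vp}\quad\text{in }M\setminus B_r(a).
\end{equation}
Since $S$ has measure zero, \eqref{A1} and H\"older's inequality give $Z\to0$. Since $S\ne\emptyset$, we have $Z\ge C^{-1}\int_Oe^{4\beta\vp}dV=e^{-o(\beta)}$. This proves the claims on $c$. It also shows that $\|\bar\nu\|_{L^p(M\setminus O')}$ is exponentially small, whence the limit in \eqref{moment}.

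For the lower bound, cover $\{\beta|\vp|\le1\}$ with balls $B'$ of radius $\beta^{-1/2}$, centred in this set and with bounded overlap. They lie in $O$ and in the collar. As $\vp\le0$ is smooth, $|\nabla\vp|^2\le C|\vp|$, and therefore $\beta|\vp|\le C$ on each $B'$. By $(b)$, $\beta\int_{B'}|\vp|\,dV\ge C^{-1}|B'|$. Then \eqref{A1} and \eqref{comp} yield
$$\int_{B'}\bar\nu\,dV\le C|B'|\inf_{B'}\bar\nu\le C\beta\int_{B'}|\vp|\bar\nu\,dV.$$
Outside these balls $\bar\nu\le\beta|\vp|\bar\nu$. Summing up, we get $1\le C\beta\int_M|\vp|\bar\nu\,dV$.
\end{proof}

\subsection{Estimates near the bubble}

For $|z|\le3r/\lambda$ and $x=\exp_\xi(\lambda z)$ write $dV=\lambda^4J\,dz$, and set
\begin{gather*}
E(z):=u(x)+\log\lambda-U(z)-\cI\psi(z),\\
\cN:=\zeta(x)J\exp\big(4\cI\psi+4E-4E(0)\big)-1-4\cI\psi.
\end{gather*}
We extend $\cN$ continuously to $\R^4$ as $-1-4\cI\psi$.

\begin{lem}\label{inner}
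We have $E(0)=(l-b+o(1))\beta$ and $\|\cN-4\lambda\beta\nabla\vp(\xi)\cdot z\|\le C\lambda$.
\end{lem}

\begin{proof}
By \eqref{green},
$$G(\exp_\xi(\lambda z),\exp_\xi(\lambda y))=\frac1{8\pi^2}\log\frac1{\lambda|z-y|}+H(\xi,\xi)+O(\lambda|z|+\lambda|y|).$$
The function $|y|e^{4U}|1+\psi|$ has bounded integral, and the region $|y|>3r/\lambda$ contributes $O(\lambda^2|\log\lambda|)$ to $\cI(1+\psi)(z)$. Since $\sigma(M)=\Lambda_1+O(\lambda^{3/4})$, we obtain
$$G\sigma(x)=U(z)+\cI\psi(z)-2\log\lambda+A'+O(\lambda\jz),$$
with $A'=O(1)$ independent of $z$. The function $G(\kappa'\nu-Q_g)$ is bounded in $B_{4r}(a)$, and its gradient is bounded in $B_{3r/4}(a)$. Therefore $E(0)=\beta\vp(\xi)+c-\log\lambda+O(1)$, which gives the first claim, and
\begin{equation}\label{E}
E(z)-E(0)=\beta(\vp(x)-\vp(\xi))+O(\lambda\jz)=\lambda\beta\nabla\vp(\xi)\cdot z+O(\lambda\jz^2).
\end{equation}

Let $v:=4\cI\psi+4E-4E(0)$. For $|z|\le3r/\lambda$ our choice of $r$ gives $e^{|v|}\le C\lambda^{-1/8}$. Moreover $v^2\le C\lambda^{3/2}\jz^2$ and $|\zeta J-1|\le C\lambda^2|z|^2$. Thus
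$$|\zeta Je^v-1-v|\le C\lambda^{11/8}\jz^2,$$
and \eqref{E} gives the second claim in this region. For $|z|>3r/\lambda$, both $|\cN|$ and $\lambda\beta|z|$ are at most $C\beta\lambda^2|z|^2$.
\end{proof}

We now define
$$\bar\psi:=(1-4\cI)^{-1}\Pi\cN,\qquad\mathbf m:=\int_{\R^4}e^{4U}\cN\,\frac z{1+|z|^2}\,dz.$$
Both are invariant, so that $\mathbf m\in T_\xi F$. By Lemmas \ref{lin} and \ref{inner},
\begin{equation}\label{force}
\|\bar\psi\|\le C\beta\lambda\le\lambda^{3/4},\qquad\mathbf m=\lambda\big(c_2\beta\nabla\vp(\xi)+O(1)\big).
\end{equation}
If $\psi=\bar\psi$, $\mathbf m=0$ and $E(0)=0$, then $(1-4\cI)\psi=\cN$. This means that $1+\psi=\zeta J\lambda^4e^{4u-4U}$, which is the second identity in \eqref{goal}.

\subsection{Conclusion}

By $(c)$,
$$B=-\kappa'\int_M|\vp|\bar\nu\,dV+\Lambda_1(\vp(\xi)-\vp(a))+O(e^{-b\beta/4}).$$
Set $\beta_k^-:=c_3/\ve_k$ with $c_3:=\kappa c_1/(8\Lambda_1)$. By $(d)$ and \eqref{moment}, $B<0$ when $\beta=\beta_k^-$ and $k$ is large. For the same reasons we can choose $\beta_k^+$ so large that $B>0$ when $\beta=\beta_k^+$. By Lemma \ref{inner}, $E(0)<0$ when $l=b/2$, and $E(0)>0$ when $l=2b$. Since $\beta\ve_k\ge c_3$, $(d)$ and \eqref{force} give $\mathbf m\cdot n<0$ for $\xi\in\de D_k$. In other words, each component of the vector field
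$$V:=(-B,-E(0),\mathbf m)$$
points strictly inwards on the boundary of the corresponding factor of
$$D:=[\beta_k^-,\beta_k^+]\times[b/2,2b]\times D_k.$$
Finally, by \eqref{A1} and \eqref{comp}, we can choose $L_k$ so that $\|\bar\nu\|_{L^p(M)}\le L_k$ whenever $\beta\le\beta_k^+$.

Identify $D_k$ with a Euclidean ball, and let $\pi_D$ be the nearest point projection onto $D$. By Lemma \ref{layer} and \eqref{force}, the continuous map
$$(\nu,\tilde\psi,y)\mapsto\big(\bar\nu,\ \lambda^{-3/4}\bar\psi,\ \pi_D(y+V)\big),\qquad y=(\beta,l,\xi),$$
sends the closed convex set of unknowns, in $L^p(M)\times X\times D$, into itself. It is compact. Indeed, for fixed $k$ the function $w$ is bounded in $W^{4,p}(M)$, which embeds compactly in $C^0(M)$, and $\cN+1+4\cI\psi$ is supported in a fixed ball. Schauder's theorem provides a fixed point. There $V$ belongs to the outer normal cone of $D$, hence $V=0$. So \eqref{goal} holds, and we obtain a solution $u_k$.

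On $S$ we have $u_k\ge c-C\to+\infty$. On compact subsets of $M\setminus(S\cup\{a\})$ both $G\sigma$ and $G\nu=G\bar\nu$ are bounded, while $\beta\vp+c\to-\infty$. This proves $(i)$. Statement $(ii)$ follows from \eqref{E}, because $E(0)=0$. Up to a subsequence, the first part of $(iii)$ follows from Lemma \ref{layer} and $\sigma\rightharpoonup\Lambda_1\delta_a$.

If $q>8\kappa/(3\Lambda_1)$, we choose $p$ from the start so that $p\gamma$ stays below a constant smaller than $3$. Then \eqref{jensen} shows that $W$ is bounded in $L^p(\Sigma\times\{t\})$, uniformly in $t$. We have $\vp\le-t^2$ in the collar, and $\vp\ge-Ct^2$ on $S\times(-t_0,t_0)$. Hence, for every Borel set $T\subset\Sigma$,
$$C^{-1}|T\cap S|\le\beta^{1/2}\int_{T\times(-t_0,t_0)}We^{4\beta\vp}dV\le C|T|^{1-1/p},$$
where $|\cdot|$ is the measure of $\Sigma$. If $|S|>0$, it follows that $Z$ is comparable to $\beta^{-1/2}$, and that $C^{-1}|T\cap S|\le\nu_\infty(T)\le C|T|^{1-1/p}$. This completes the proof. \hfill$\square$

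\section{Proof of Proposition \ref{prop}}\label{secprop}

We start from a product on which $\ker P$ is explicit, and deform it so as to prescribe the kernel function on a hypersurface. The two integrals $\int Q$ and $\int\vp\,Q$ are then adjusted by means of connected sums.

\subsection{The model manifold}

Let $(\Sigma,h)$ be a closed hyperbolic three-manifold on which $\Z_q$ acts isometrically, fixing a closed geodesic $\ell$ pointwise and acting freely on its complement. One can take the $4q$-fold cyclic cover of $S^3$ branched over the figure-eight knot, see \cite{HKM,HLM}. Place a copy of $K$ in a small ball away from $\ell$, and let $S_0$ be its orbit. Choose $a_0\in\ell$, and points $a_k\in\ell$ at distance $1/k$ from $a_0$. Fix an even function $\vartheta\in C_c^\infty((-2,2))$ with $\vartheta(s)=2-s^2$ for $|s|\le1$. We can then find an invariant $f\in C^\infty(\Sigma)$ such that $f\ge0$, $\{f=0\}=S_0$, and
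\begin{equation}\label{f}
f=1-\sum_{k\ge k_0}e^{-k}\vartheta\big(k^3d(\cdot,a_k)\big)\quad\text{near }a_0.
\end{equation}
Here $k_0$ is large, so that the terms have disjoint supports.

Let $M_0:=\Sigma\times(\R/\pi\Z)$ and $\Gamma:=\Z_q\times\Z_2$, where $\Z_2$ acts by $t\mapsto-t$. All functions on $\Sigma$ and $M_0$ are taken invariant, unless otherwise stated. For a function $v$ on $M_0$ set
$$g[v]:=e^{2v}h+dt^2,\qquad\mathbf P_v:=e^{3v}P_{g[v]}.$$
Then $\mathbf P_v\phi$ always has mean zero with respect to $g[0]$. If $\omega$ is a function on $\Sigma$, and a subscript $\omega$ refers to the metric $h_\omega:=e^{2\omega}h$, we have
\begin{equation}\label{prod}
\begin{gathered}
P_{g[\omega]}=\cP_\omega+2\D_\omega\de_t^2+\de_t^4-\tfrac23R_\omega\de_t^2,\\
\cP_\omega:=\D_\omega^2-\dv_\omega\big((\tfrac23R_\omega h_\omega-2\Ric_\omega)\nabla\,\cdot\,\big),\qquad R_\omega=e^{-2\omega}(-6-4\D\omega-2|\nabla\omega|^2).
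\end{gathered}
\end{equation}
The metric $g[0]$ is locally conformally flat, $Q_{g[0]}=0$ and $\cP_0=\D^2$. If $-\D e=\mu e$ on $\Sigma$, then
\begin{equation}\label{spec}
\mathbf P_0(e\cos2jt)=\big((\mu+4j^2)^2-16j^2\big)\,e\cos2jt.
\end{equation}
Thus the invariant kernel of $\mathbf P_0$ is spanned by $1$ and $\phi_0:=\cos2t-1$.

\subsection{Prescribing the kernel on $\Sigma$}

We would like to solve $\phi(\cdot,0)=-bf$ for $\omega$. The linearized equation is of second order in $\omega$, but $\cP_\omega f$ contains third derivatives of $\omega$. We remove them by letting $f$ move with a diffeomorphism. Fix $\alpha\in(0,1)$.

\begin{lem}\label{gauge}
To each small $\omega\in C^{3,\alpha}(\Sigma)$ one can associate an equivariant diffeomorphism $\theta_\omega$ of $\Sigma$ such that $\omega\mapsto\cP_\omega(f\circ\theta_\omega)$ is a smooth map from $C^{3,\alpha}$ to $C^{1,\alpha}$. If $\omega\in C^{j,\alpha}$ with $j\ge3$, then $\theta_\omega\in C^{j+1,\alpha}$ and
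$$\cP_\omega(f\circ\theta_\omega)=\langle A_2,\nabla^2\omega\rangle+A_0,\qquad A_2,A_0\in C^{j-1,\alpha},\quad|A_2|\le C.$$
\end{lem}

\begin{proof}
For a function $v$ on $\Sigma$ we have $\D_\omega v=e^{-2\omega}(\D v+\nabla\omega\cdot\nabla v)$. So the term with three derivatives of $\omega$ in $e^{4\omega}\D_\omega^2v$ is $\nabla\D\omega\cdot\nabla v$. By the Bianchi identity, the divergence term of $\cP_\omega v$ contains $\frac13\langle\nabla R_\omega,\nabla v\rangle_\omega$, which contributes $-\frac43\nabla\D\omega\cdot\nabla v$. Hence, with $L_\omega:=\D-\frac13\nabla\omega\cdot\nabla$,
\begin{equation}\label{struct}
e^{4\omega}\cP_\omega v=\D L_\omega v+\mathrm{const}\,\nabla\omega\cdot\nabla L_\omega v+\dots,
\end{equation}
where the omitted terms contain at most two derivatives of $v$ and of $\omega$, and are affine in $\nabla^2\omega$.

Let $\iota_0:\Sigma\to\R^d$ be a smooth embedding, equivariant for an orthogonal action of $\Z_q$ on $\R^d$, and let $\iota$ solve
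\begin{equation}\label{iota}
L_\omega\iota-\iota=\D\iota_0-\iota_0.
\end{equation}
Then $\iota$ is equivariant, depends smoothly on $\omega$ as an element of $C^{4,\alpha}$, and lies in $C^{j+1,\alpha}$ if $\omega\in C^{j,\alpha}$. Define $\theta_\omega$ by composing $\iota$ with the nearest point projection onto $\iota_0(\Sigma)\cong\Sigma$. Thus $v:=f\circ\theta_\omega=\hat f(\iota)$ for a fixed smooth function $\hat f$, and
$$L_\omega v=D\hat f(\iota)(\iota-\iota_0+\D\iota_0)+D^2\hat f(\iota)(\nabla\iota,\nabla\iota).$$
When we insert this in \eqref{struct}, third derivatives of $\iota$ appear only through $\nabla\D\iota$, which we eliminate by differentiating \eqref{iota}. The result is affine in $\nabla^2\omega$, with coefficients depending smoothly on $(x,\omega,\nabla\omega,\iota,\nabla\iota,\nabla^2\iota)$. The lemma follows.
\end{proof}

Let $\cC^j$ be the space of invariant $\phi$ with $\phi,\de_t\phi\in C^{j,\alpha}(M_0)$. Let $\cC^4_*\subset\cC^4$ be the subspace orthogonal to $\cos2t$, and $\cC^0_*\subset\cC^0$ the subspace of functions of mean zero.

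\begin{lem}\label{ift}
There is an even function $\chi\in C^\infty(\R/\pi\Z)$, equal to $1$ for $|t|\le\pi/8$ and to $0$ near $\pm\pi/6$ and $\pm\pi/4$, with the following property. Let $b\in\R$ be small, and let $\cE:\cC^4\to\cC^0_*$ be a linear operator of small norm whose values are smooth functions vanishing for $|t|\le\pi/8$. Then there are smooth functions $\omega$ on $\Sigma$ and $\phi$ on $M_0$ such that
\begin{equation}\label{presc}
(\mathbf P_{\chi\omega}+\cE)\phi=0,\qquad\phi(\cdot,0)=-b\,f\circ\theta_\omega.
\end{equation}
The pair $(\omega,\phi)\in C^{3,\alpha}\times\cC^4$ depends continuously on $(b,\cE)$, and equals $(0,\phi_0)$ when $(b,\cE)=(0,0)$.
\end{lem}

\begin{proof}
Set
$$\mathcal F:=\Big(\tfrac23R_\omega\phi_{tt}-2\D_\omega\phi_{tt}-\phi_{tttt}+\phi\Big)\Big|_{t=0}+b\,(\cP_\omega+1)(f\circ\theta_\omega).$$
By \eqref{prod},
\begin{equation}\label{F}
\mathcal F=(\cP_\omega+1)\big(\phi(\cdot,0)+b\,f\circ\theta_\omega\big)-(P_{g[\omega]}\phi)|_{t=0}.
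\end{equation}
Since $\cP_\omega+1$ is invertible for small $\omega$, \eqref{presc} is equivalent to the vanishing of
$$\Phi(\omega,\phi):=\big((\mathbf P_{\chi\omega}+\cE)\phi,\ \mathcal F\big).$$
By Lemma \ref{gauge}, $\Phi$ is a smooth map from a neighbourhood of $(0,\phi_0)$ in $C^{3,\alpha}(\Sigma)\times(\phi_0+\cC^4_*)$ to $\cC^0_*\times C^{1,\alpha}(\Sigma)$, and it depends smoothly on $(b,\cE)$. For $(b,\cE)=(0,0)$ it vanishes at $(0,\phi_0)$, and its differential there is
$$(\omega,\psi)\mapsto\Big(\mathbf P_0\psi+\cD(\chi\omega),\ -\tfrac{32}3(3-\D)\omega+\big(\psi-4\psi_{tt}-2\D\psi_{tt}-\psi_{tttt}\big)\big|_{t=0}\Big),$$
where $\cD v:=\frac d{ds}\big|_{s=0}\mathbf P_{sv}\phi_0$. We claim that it is invertible for a suitable $\chi$.

The differential operator $\cD$ has order at most three and commutes with the local isometries of $\Sigma$. Its derivatives along $\Sigma$ therefore enter only through $\D$, and $\omega\mapsto\cD(\chi\omega)$ is compact from $C^{3,\alpha}$ to $\cC^0$. The operator $\mathbf P_0$ commutes with $\de_t$, so by \eqref{spec} it is Fredholm of index $0$ from $\cC^4_*$ to $\cC^0_*$. As $3-\D$ is invertible, the differential is Fredholm of index $0$.

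Let $(\omega,\psi)$ be in its kernel. Linearizing \eqref{F} we find $\psi(\cdot,0)=0$. With $v:=(1-\chi)\omega$, \eqref{prod} gives
$$\mathbf P_0\psi+\cD\omega=\cD v,\qquad\cD\omega=\tfrac{32}3\cos2t\,(3-\D)\omega.$$
Testing with $\cos2t$, we see that the mean $\bar\omega$ of $\omega$ satisfies $|\bar\omega|\le C\|v\|_{L^1}$. Now apply the Green operator $G_0$ of $\mathbf P_0$ and restrict to $t=0$. We get
$$(G_0\cD\omega)|_{t=0}=\mathrm{const}+(G_0\cD v)|_{t=0}.$$
By \eqref{spec}, the left-hand side is obtained by multiplying the component of $\omega$ with eigenvalue $\mu>0$ by $\frac{32(3+\mu)}{3\mu(\mu+8)}\ge\frac4\mu$. The kernel of $G_0$ is smooth off the diagonal, and $v=0$ for $|t|\le\pi/8$. Integrating by parts, we conclude that
$$4\|\omega-\bar\omega\|_{L^2}\le\big\|\D\big((G_0\cD v)|_{t=0}\big)\big\|_{L^2}\le C\|v\|_{L^1}.$$
Altogether $\|\omega\|_{L^2}\le C\|1-\chi\|_{L^1}\|\omega\|_{L^2}$, with $C$ independent of $\chi$. We fix $\chi$ with $\|1-\chi\|_{L^1}$ small. Then $\omega=0$, and $\psi$ is a constant which vanishes at $t=0$. This proves the claim, and the implicit function theorem gives $(\omega,\phi)$.

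It remains to prove smoothness. Assume that $\omega\in C^{j,\alpha}$ for some $j\ge3$. The coefficients of $\mathbf P_{\chi\omega}$ and all their $t$-derivatives are in $C^{j-3,\alpha}$. By Schauder estimates and difference quotients in $t$, we have $\de_t^i\phi\in C^{j+1,\alpha}$ for all $i$. By Lemma \ref{gauge}, the equation $\mathcal F=0$ takes the form
$$\big\langle-\tfrac83e^{-2\omega}\phi_{tt}(\cdot,0)\,h+bA_2,\ \nabla^2\omega\big\rangle\in C^{j-1,\alpha}.$$
The coefficient belongs to $C^{j-1,\alpha}$ and is close to $\frac{32}3h$. Hence $\omega\in C^{j+1,\alpha}$, and we conclude by induction.
\end{proof}

\subsection{Connected sums}

A \emph{block} is a closed connected four-manifold $(N,g_N)$ with $\ker P_{g_N}=\{\text{constants}\}$, which contains a Euclidean ball $\{|y|<2\}$, with centre $o$. Choose on $N\setminus\{o\}$ a conformal metric $\hat g$ which equals $|dz|^2$, $z:=y/|y|^2$, for $0<|y|<2$. The \emph{core} of $N$ is $N\setminus\{|y|<1\}$. Since $\D^2(-2\log|y|)=\Lambda_1\delta_o$,
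\begin{equation}\label{core}
\int_{\text{core}}Q_{\hat g}\,dV_{\hat g}=\Lambda(g_N)-\Lambda_1.
\end{equation}
Suppose that a smooth metric $\tilde g$ on $M_0$ contains a Euclidean ball $\{|x|<2\}$. For small $\tau>0$ we replace $\{|x|<\tau\}$ with the core, endowed with $\tau^2\hat g$, by the identification $x=\tau z$. This gives a smooth closed manifold $(M,g)$. No invariance is assumed in the next lemma.

\begin{lem}\label{neck}
There is a linear operator $\cE_\tau$, depending only on the block and on $\tau$, which maps $C^4(\{|x|\le1\})$ to smooth functions of mean zero supported in $\{\frac12\le|x|\le1\}$, and satisfies $\|\cE_\tau\phi\|_{C^j}\le C_j\tau\|\phi\|_{C^4}$ for all $j$. Moreover there is a linear map $\phi\mapsto\vp$ from $\ker(P_{\tilde g}+\cE_\tau)$ onto $\ker P_g$ such that $\vp=\phi$ outside the unit ball and, up to an error $O(\tau\|\phi\|_{C^4})$, $\vp=\phi$ on $\{\tau\le|x|\le1\}$ and $\vp=\phi(0)$ on the core.
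\end{lem}

\begin{proof}
Throughout we regard $P\phi\,dV$ as a conformally invariant measure. Let $\eta=\eta(z)$ be a cut-off function which vanishes on the core and for $|z|\le2$, and equals $1$ for $|z|\ge3$. Let $\eta'=\eta'(x)$ equal $1$ on the core and for $|x|\le\frac12$, and vanish for $|x|\ge1$. Set
$$\varrho:=[\D_z^2,\eta]\big(\phi(\tau z)-\phi(0)\big)\,dz,\qquad\cR\phi:=(G_N\varrho)(o)-G_N\varrho,$$
where $G_N$ is the Green operator of $N$. The density of $\varrho$ is $O(\tau\|\phi\|_{C^4})$. So is $\cR\phi$ on $N$, and so are all its $x$-derivatives on $\{\frac12\le|x|\le1\}$, where $y=\tau x/|x|^2$. Define $\cE_\tau\phi$ as $[\D_x^2,\eta']\cR\phi$, minus the multiple of a fixed bump function on this annulus which makes the mean zero.

Suppose that $\phi$ is biharmonic in $\{|x|<\frac12\}$. Then $\varrho=\D_z^2((\eta-1)(\phi-\phi(0)))\,dz$ has total mass zero, hence $P\cR\phi\,dV=-\varrho$ on $N$. Also $[\D_x^2,\eta']\cR\phi\,dx=P((\eta'-1)\cR\phi)\,dV$ has total mass zero, so that no bump is subtracted. It follows that
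$$\vp:=\phi(0)+\eta\,(\phi-\phi(0))+\eta'\,\cR\phi$$
satisfies $P_g\vp=0$ if and only if $(P_{\tilde g}+\cE_\tau)\phi=0$. The estimates on $\vp$ are clear.

To prove surjectivity, let $\vp\in\ker P_g$. On $\{|x|<2\}$ the measure $\D^2(\eta\vp)\,dx$ is supported in $\{2\le|z|\le3\}$. Its total mass is zero, as it equals $P((\eta-1)\vp)\,dV$ on $N$. Its logarithmic potential $v$ in $\R^4$ thus tends to $0$ at infinity, and $\phi':=\eta\vp-v$ is biharmonic in $\{|x|<2\}$. The function
$$\vp-\phi'(0)-\eta\,(\phi'-\phi'(0))-\cR\phi'$$
is annihilated by $P$ and equals $v-\cR\phi'$ for $|z|\ge3$. It therefore extends to a solution of $Pu=0$ on $N\setminus\{o\}$ tending to $0$ at $o$. A bounded isolated singularity is removable, so this function is constant, hence zero. Then $\phi:=\phi'$ on $\{|x|\le\frac12\}$ and $\phi:=\vp-\eta'\cR\phi'$ elsewhere defines a smooth function, with $\cR\phi=\cR\phi'$, whose image is $\vp$.
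\end{proof}

The same proof applies to finitely many blocks attached in disjoint balls, with $\cE_\tau$ the sum of the corresponding operators.

A flat torus is a block, with $\Lambda=0$. We also need the following family.

\begin{lem}\label{blocks}
There is a continuous family of blocks $(N,g_s)$, with $s$ in a compact interval $I$, such that $\Lambda(g_s)>\Lambda_1$, and $\Lambda(g_s)$ takes different values at the endpoints of $I$.
\end{lem}

\begin{proof}
Take the product of two surfaces of genus $3$ with curvatures $-1$ and $-s$, where $1\le s\le2$. Then $Q=\frac13(4s-1-s^2)$, and the total $Q$-curvature $\frac43(4-s-s^{-1})\Lambda_1\ge2\Lambda_1$ is strictly decreasing in $s$. The eigenvalues of $P$ are
$$(\mu+s\mu')^2+\tfrac23(1-2s)\mu+\tfrac23(s-2)s\mu',$$
where $\mu$ and $\mu'$ run over the eigenvalues of the two surfaces scaled to curvature $-1$. Unless $\mu=\mu'=0$, this polynomial in $s$ is not identically zero, and it is positive on $[1,2]$ when $\mu+\mu'$ is large. So the kernel consists of constants for all $s$ in some compact interval $I$.

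Using a cut-off at scale $\rho$ in normal coordinates, make the metrics flat near a point. The modified metrics have bounded curvature, agree with the original ones outside a ball of radius $2\rho$, and converge to them in $C^1$ as $\rho\to0$. Hence the total $Q$-curvatures converge, and the quadratic forms of $P$ converge in norm on $H^2$, uniformly for $s\in I$. We fix a small $\rho$ and rescale.
\end{proof}

\subsection{Conclusion}

Choose on $\Sigma\times\{\pi/6\}$, away from $\ell\times\{\pi/6\}$, points in distinct orbits, $i_1$ of them for flat tori and $j_1$ for the block $(N,g_{s_1})$. Do the same on $\Sigma\times\{\pi/4\}$, with numbers $i_2,j_2$ and the block $(N,g_{s_2})$. The group $\Gamma$ acts freely on the orbits of these points, and we attach the blocks equivariantly at all points of the orbits. By \eqref{core}, the total $Q$-curvature of the cores on the levels $\pm\pi/6$, respectively $\pm\pi/4$, is
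$$T_m(s_m)=2q\big(j_m(\Lambda(g_{s_m})-\Lambda_1)-i_m\Lambda_1\big),\qquad m=1,2.$$
Taking first $j_m$ large and then a suitable $i_m\ge0$, we arrange that $T_1-2\Lambda$ has opposite signs at the endpoints of $I$, and that the same holds for $T_2+\Lambda$.

Let $\chi$ be as in Lemma \ref{ift}. Near the chosen points $g[\chi\omega]=g[0]$ is conformally flat. So there is an invariant function $w_0$, independent of $\omega$ and supported in $\{\chi=0\}$, such that $\tilde g:=e^{2w_0}g[\chi\omega]$ contains disjoint Euclidean balls of radius $2$ around these points. We apply Lemma \ref{ift} with a small $b>0$ and $\cE=e^{4w_0}\cE_\tau$, $\tau$ small. Then $\phi\in\ker(P_{\tilde g}+\cE_\tau)$, and Lemma \ref{neck} yields a smooth $\Gamma$-invariant metric $g$ on the connected sum $M$, with an invariant $\vp\in\ker P_g$. All of this depends continuously on $(s_1,s_2)\in I^2$.

Let $(b,\tau)\to(0,0)$. Then $\omega\to0$ in $C^{3,\alpha}$ and $\phi\to\phi_0$ in $\cC^4$, uniformly in $(s_1,s_2)$. Recall that $Q_{g[0]}=0$ and $\mathbf P_0\phi_0=0$. Integrating by parts, we see that $\int_{M_0}Q_{\tilde g}\,dV$ and $\int_{M_0}\phi\,Q_{\tilde g}\,dV$ tend to $0$. Since $\phi_0(\pi/6)=-\frac12$ and $\phi_0(\pi/4)=-1$, we obtain
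$$\Lambda(g)=T_1+T_2+o(1),\qquad\Theta:=\int_M\vp\,Q_g\,dV+\Lambda_1b=-\tfrac12T_1-T_2+o(1).$$
Equivalently, $2\Lambda(g)+2\Theta=T_1(s_1)+o(1)$ and $-\Lambda(g)-2\Theta=T_2(s_2)+o(1)$. We fix $b$ and $\tau$ small. By the Poincar\'e--Miranda theorem there is $(s_1,s_2)\in I^2$ for which these two quantities equal $2\Lambda$ and $-\Lambda$. This means that $\Lambda(g)=\Lambda$ and $\Theta=0$.

We now check $(a)$--$(d)$. The operator $\mathbf P_{\chi\omega}+\cE:\cC^4\to\cC^0$ is a small perturbation of $\mathbf P_0$, so its kernel has dimension at most two. By Lemma \ref{neck} and averaging over $\Gamma$, this kernel maps onto the invariant part of $\ker P_g$. The latter contains $1$ and the non-constant function $\vp$, which gives $(a)$.

For $|t|\le t_0:=\pi/8$ the function $\vp=\phi$ is even in $t$ and $\vp_{tt}\le-2$. Hence
$$\vp(x,t)\le-b\,f(\theta_\omega(x))-t^2,$$
with equality for $t=0$. On the rest of $M$ we have $\vp\le\cos(\pi/4)-1+o(1)<0$. Thus $(b)$ holds with $S=\theta_\omega^{-1}(S_0)\times\{0\}$.

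Set $a:=(\theta_\omega^{-1}(a_0),0)$. It belongs to the component $F=\ell\times\{0\}$ of the fixed set if $q\ge2$, and to $F=\Sigma\times\{0\}$ if $q=1$. As $\vp(a)=-b$, the identity $\Theta=0$ is $(c)$.

Finally let $D_k:=F\cap\theta_\omega^{-1}(\bar B_{k^{-3}}(a_k))$ and $\ve_k:=be^{-k}$. By \eqref{f}, $\ve_k\le\vp-\vp(a)\le2\ve_k$ on $D_k$, and $\de_n\vp\le-C^{-1}k^3\ve_k$ on $\de D_k$. This is $(d)$. \hfill$\square$

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{lem}\label{zero}
Let $\vp\in\ker P_g$ satisfy $\vp\le0$ and $\vp\not\equiv0$. Then $S_\vp$ is locally contained in a smooth hypersurface.
\end{lem}

\begin{proof}
For $x_0\in M$ let $d:=d(\cdot,x_0)$ and $\eta:=(9\rho^2-d^2)_+^j$. For small $\rho$ and large $j$,
$$P_g\eta=(9\rho^2-d^2)_+^{j-4}\big(16j^4d^4+O(j^3\rho^4)\big).$$
Fix $j$ so large that the last factor is at least $\rho^4$ for $\rho\le d\le3\rho$. From $\int_M\vp\,P_g\eta\,dV=0$ we get
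$$\int_{B_{2\rho}(x_0)}|\vp|\,dV\le C\int_{B_\rho(x_0)}|\vp|\,dV.$$
Since $M$ is connected, this doubling inequality shows that $\vp$ vanishes to finite order at every point. At a point of $S_\vp$ the leading Taylor polynomial of $\vp$, in normal coordinates, is homogeneous, biharmonic and non-positive. Its mean on $\{|x|=\rho\}$ is nonzero and is an affine function of $\rho^2$, so its degree is two. Hence $\nabla\de_i\vp\ne0$ at that point for some $i$, and nearby $S_\vp$ lies in the hypersurface $\{\de_i\vp=0\}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm2}.}
Let $\mu_k:=6e^{4u_k}dV$, which has mass $|\Lambda(g)|$, and write
$$u_k=G(\pm\mu_k-Q_g)+\beta_k\vp_k+c_k.$$
Here $\beta_k\ge0$ and $\vp_k\in\ker P_g$, with $\max\vp_k=0$ and $\min\vp_k=-1$; this term is absent if the kernel consists of constants. Up to a subsequence $\mu_k\rightharpoonup\mu$, $\vp_k\to\vp$, and $\beta_k$ either is bounded or tends to infinity. Set $S':=\emptyset$ in the first case and $S':=S_\vp$ in the second. Let $S_1$ be the finite set of points $x$ with $\mu(\{x\})\ge\Lambda_1/2$.

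On any fixed ball $B'$, Jensen's inequality bounds the mean of $u_k$ from above, whence $c_k+\beta_k\inf_{B'}\vp_k\le C(B')$. Thus $c_k\le C$ in the first case. In the second case, taking small balls centred on $S_\vp$, we get $c_k\le o(\beta_k)$. Arguing as for \eqref{jensen}, near any point outside $S_1$ the functions $e^{4|G\mu_k|}$ are bounded in $L^p$ for some $p>1$. Therefore, near any point outside $S_1\cup S'$, the functions $e^{4u_k}$ are bounded in $L^p$ and $G\mu_k$ is bounded. There $u_k\le C$ in the first case, and $u_k\to-\infty$ in the second. So the blow-up set is contained in $S_1\cup S'$, and by Lemma \ref{zero} it is locally contained in a hypersurface.

We claim that there is a point $a\in S_1\setminus S'$; it is then an isolated blow-up point. In the first case, if $S_1$ were empty, $G\mu_k$ and $c_k$ would be bounded, and a subsequence of $(u_k)$ would converge smoothly. In the second case \eqref{cons} gives $\int\vp\,d\mu=\int\vp\,d\mu_1<0$. Hence $\mu$ charges $M\setminus S_\vp$, where it is concentrated on $S_1$.

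Let $x_k\to a$ be maximum points of $u_k$ in a small ball around $a$, and set $r_k:=e^{-u_k(x_k)}\to0$. By \eqref{green}, $|G\mu_k(x_k)|\le C|\log r_k|$. In the second case we deduce that
$$0\le u_k(x_k)\le C|\log r_k|+\beta_k(\vp(a)+o(1)).$$
So in both cases $\beta_kr_k\to0$. The functions $v_k(z):=u_k(\exp_{x_k}(r_kz))+\log r_k$ then satisfy $v_k\le v_k(0)=0$ and, by \eqref{green},
$$\int_{B_R}|\nabla^jv_k|\,dz\le CR^{4-j}+o(1),\qquad j=1,2.$$
By elliptic estimates a subsequence converges in $C^3_{\mathrm{loc}}(\R^4)$ to a solution of $\D^2v=\pm6e^{4v}$, with $6\int e^{4v}dz\le|\Lambda(g)|$ and $\int_{B_R}|\D v|\,dz\le CR^2$.

If the sign is negative, $\D v$ is superharmonic and its means on large balls tend to zero. Then $\D v\ge0$, and $e^{4v}$ is positive, subharmonic and integrable, which is impossible. So the sign is positive. By Lin's classification \cite{Lin}, for a solution of finite volume $\D v$ has a limit at infinity, and this limit is zero only if $v$ is a translated and dilated copy of $U$. This is our case, and therefore $\Lambda(g)\ge6\int e^{4v}dz=\Lambda_1$. \hfill$\square$

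\medskip

\noindent\emph{Proof of Corollary \ref{cor}.}
For $\Lambda<\Lambda_1$ compactness follows from Theorem \ref{thm2}. For $\Lambda=\Lambda_1$ it fails on the round sphere, because of the M\"obius group, and for $\Lambda>\Lambda_1$ it fails by Theorem \ref{thm1}. \hfill$\square$

\end{document}
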